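\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}

\title[]{The Polynomial Freiman--Ruzsa Problem for Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional subspace of a field extension, with $\dim A^2\le K\dim A$. In characteristic zero we show that $A$ lies in the sum of $K^{O(\log\log K)}$ translates of a subfield of transcendence degree $(\log K)^{O(1)}$, and that polynomially many translates suffice if transcendence degree $K^{\varepsilon}$ is allowed. This is deduced from a theorem with a polynomial bound for spaces of polynomials closed under differentiation. In positive characteristic we show that the linear analogue of Marton's conjecture is false: in a purely inseparable extension of exponent one, $\exp(K^{c})$ translates may be needed.
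\end{abstract}

\maketitle

\section{Introduction}

A finite subset $A$ of an abelian group has {\em doubling at most $K$} if $|A+A|\le K|A|$. Kneser's Theorem describes such sets when $K<2$. For large $K$, the polynomial Freiman--Ruzsa problem asks for a description that loses only a power of $K$. Two of its main cases were settled in \cite{ggmt,ggmt2}, the second by way of \cite{gmt}.

\begin{theorem}[Gowers, Green, Manners and Tao]\label{thm:ggmt}
Let $A\subset G$ have doubling at most $K$, where $K\ge2$.
\begin{itemize}
\item If $G=\mathbb F_p^n$, then $A$ is covered by $K^{O_p(1)}$ cosets of a subgroup of size at most $|A|$ (Marton's conjecture).
\item If $G=\mathbb Z^n$, then $A$ is covered by $K^{O(1)}$ cosets of a subgroup of rank $O(\log K)$.
\end{itemize}
\end{theorem}

We turn to a field extension $L/F$. For $F$-subspaces $A,B$ of $L$, write $AB$ for the span of the products $ab$. A non-zero finite-dimensional subspace $A$ has {\em doubling at most $K$} if $\dim A^2\le K\dim A$. Subgroups are replaced by intermediate fields $E$. The least number of translates $xE$ whose sum contains $A$ is $\dim_E EA$.

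Kneser's Theorem was carried over to this setting by Hou, Leung and Xiang \cite{hlx}, and freed from separability by Bachoc, Serra and Z\'emor \cite{bsz}. Analogues of Vosper's Theorem \cite{vosper} and of Freiman's $3k-4$ Theorem \cite{bcz,cz} followed; see also \cite{tw}. These results concern $K<3$. For arbitrary $K$, the published results we know of are Lecouvey's Pl\"unnecke inequalities \cite{lecouvey} and the linear Freiman Lemma of \cite{bcz}. When $F$ is algebraically closed, the latter places $A$ in one translate of a field of transcendence degree $O(K)$.

Our main result is the following counterpart of the second half of Theorem~\ref{thm:ggmt}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $L/F$ be an extension of characteristic zero, and let $A\subset L$ have doubling at most $K$, where $K\ge16$. For every $d\ge(\log K)^C$ there is an intermediate field $E$ such that
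$$\trdeg(E/F)\le d\qquad\text{and}\qquad \dim_E EA\le K^{C\log\left(2+\frac{\log K}{\log d}\right)}.$$
In particular, $A$ is contained in a sum of
\begin{itemize}
\item $K^{O(\log\log K)}$ translates of a field of transcendence degree $(\log K)^{O(1)}$,
\item $K^{O(\log(1/\varepsilon))}$ translates of a field of transcendence degree $O_\varepsilon(K^\varepsilon)$, for any $0<\varepsilon\le 1/2$.
\end{itemize}
\end{theorem}

We expect that $K^{O(1)}$ translates and transcendence degree $O(\log K)$ can be had together, but we do not prove this. We do remove the factor $\log\log K$ in one case, on which the general one rests. Call a space of polynomials {\em invariant} if it is non-zero, finite-dimensional and stable under translation of the variables. In characteristic zero, stability under translations is the same as stability under partial derivatives.

\begin{theorem}\label{thm:inv}
Let $V$ be a finite-dimensional vector space over a field $k$ of characteristic zero. Let $S$ be an invariant space of polynomials on $V$ with doubling at most $K$, where $K\ge16$. There is a subspace $U\subset V$ of codimension $(\log K)^{O(1)}$ such that $\dim S|_U\le K^{O(1)}$.
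\end{theorem}

The natural analogues of $\mathbb F_p^n$ are the extensions of characteristic $p$ with $L^p\subset F$. For subspaces spanned by monomials in a $p$-basis, the linear form of Marton's conjecture follows from Theorem~\ref{thm:ggmt}. In view of \cite{bsz} one might expect it to hold for all subspaces. It does not, even with quasi-polynomial bounds.

\begin{theorem}\label{thm:counter}
Let $p$ be a prime. There is $c_p>0$ such that, for arbitrarily large $K$, there are a finite extension $L/F$ of characteristic $p$ with $L^p\subset F$ and a subspace $A\subset L$ of doubling at most $K$ satisfying
\begin{itemize}
\item $\dim A\ge\exp(c_pK^{1/(2p-2)})$,
\item $(\dim_E EA)^2\,[E:F]\ge(\dim A)^2/K^2$ for every intermediate field $E$.
\end{itemize}
In particular, if $[E:F]\le\dim A$, then at least $\sqrt{\dim A}/K$ translates of $E$ are needed.
\end{theorem}

The proof of Theorem~\ref{thm:ggmt} conditions random variables on their sums, and this has no evident counterpart for subspaces. A valuation turns $A$ into a set of small doubling, as in \cite{bcz}, but the structure of that set need not lift back to $A$. Our proofs do not use Theorem~\ref{thm:ggmt}.

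For Theorem~\ref{thm:inv} we attach to $S$ its Husimi distribution, whose entropy was studied by Wehrl \cite{wehrl}. We then prove a dimension-free inverse theorem for entropy under Gaussian noise. It is in the spirit of Hochman's theorem \cite{hochman}, whose constants depend on the dimension, and it was suggested by Gilmer's entropy argument \cite{gilmer}. A fixed point argument converts its approximate conclusion into an exact one. For Theorem~\ref{thm:main} we differentiate at the generic point, a device familiar from \cite{ekl}. As in the isoperimetric method of \cite{bsz}, the subfield comes from an extremal object, which here is a weighted space of derivations.

Section~\ref{sec:prelim} collects the algebraic and entropic tools. Section~\ref{sec:inv} proves Theorem~\ref{thm:inv}. Section~\ref{sec:fol} introduces optimal foliations and establishes their properties in Propositions~\ref{prop:bounded}, \ref{prop:subalg} and \ref{prop:var}. Theorems~\ref{thm:main} and \ref{thm:counter} are proved in Sections~\ref{sec:main} and \ref{sec:counter}.

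\section{Preliminary tools}\label{sec:prelim}

Throughout, $K\ge16$ and $\kappa=\log K$. Implied constants are absolute.

\subsection{Change of base field}
We use Lecouvey's linear version \cite[Section 3]{lecouvey} of a lemma of Petridis \cite{petridis}. It holds in every characteristic.

\begin{lem}\label{lem:petridis}
Let $A,B$ be non-zero finite-dimensional subspaces of $L$ with $\dim AB\le K\dim A$. There is a non-zero subspace $X\subset A$ such that $\dim XBC\le K\dim XC$ for every finite-dimensional subspace $C$. In particular, if $A$ has doubling at most $K$, then $\dim A^mC\le K^m\dim AC$ for all $m$ and $C$.
\end{lem}

\begin{lem}\label{lem:base}
If $A$ has doubling at most $K$ and $F\subset E\subset L$, then $\dim_E EA^2\le K^2\dim_E EA$.
\end{lem}

\begin{proof}
For $m=1,2$ let $r_m=\dim_E EA^m$, and choose an $E$-basis of $EA^m$ inside $A^m$. Let $W\subset E$ be a finite-dimensional $F$-space containing $1$ and the coordinates of all elements of $A$ and $A^2$ in these bases. Then
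$$r_2\dim W^j\le\dim A^2W^j\le K^2\dim AW^j\le K^2r_1\dim W^{j+1}.$$
Now let $j\to\infty$, noting that $\dim W^j$ is eventually a polynomial in $j$.
\end{proof}

\subsection{Invariant spaces and staircases}
Let $S$ be an invariant space on $V$, over a field $k$ of characteristic zero, with doubling at most $K$. For a subspace $U\subset V$ put $\rho(U)=\dim S|_U$.

By invariance, an operator $P(\partial)$ kills $S$ as soon as $P(\partial)f(0)=0$ for all $f\in S$. So $\rho(U)$ is also the dimension of the algebra of operators on $S$ generated by the $\partial_u$, $u\in U$. Hence
\begin{equation}\label{eq:submult}
\rho(U+U')\le\rho(U)\rho(U'),
\end{equation}
and $\rho(\langle u_1,\dots,u_j\rangle)\le r$ is a closed condition on $(u_1,\dots,u_j)$.

Let $E$ be generated by the linear forms vanishing on $U$. Then $\dim_E ES$ is the dimension of the restriction of $S$ to a general translate of $U$, which is $\rho(U)$. The same applies to $S^2$. By Lemma~\ref{lem:base}, {\em the invariant space $S|_U$ has doubling at most $K^2$.}

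Fix coordinates on $V$ and a monomial order. The {\em staircase} $B$ of $S$ is the set of least exponents of its non-zero elements. It has $\dim S$ elements. It is a down-set, because $S$ is stable under derivatives. By Lemma~\ref{lem:petridis},
$$|B+B|\le K|B|,\qquad |B+B+B|\le K^3|B|.$$
If $U$ is the coordinate subspace with index set $I$, then at most $\rho(U)$ elements of $B$ are supported in $I$. Equality holds if the exponents supported in $I$ precede all others. We write $|\alpha|=\sum\alpha_i$.

\begin{lem}\label{lem:stair}
Let $s=\lfloor3\log_2K\rfloor$.
\begin{enumerate}
\item[\rm(i)] Every $\alpha\in B$ has at most $s$ non-zero coordinates.
\item[\rm(ii)] For $0<x<1$ we have $\sum_{\beta\in B}x^{|\beta|}\le K(1-x)^{-2s}$.
\item[\rm(iii)] If $\rho(U)\le r$ whenever $\dim U\le s$, then $\dim S\le Kr^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider the vectors $2\beta+\epsilon$, where $\beta\in B$ and $\epsilon$ is a $0,1$ vector with support inside that of $\alpha$. They are distinct elements of $B+B+B$.

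(ii) Group the pairs $(\beta,\beta')\in B^2$ according to their sum, whose support has size at most $2s$. This gives $|B|\sum_\beta x^{|\beta|}\le|B+B|(1-x)^{-2s}$.

(iii) By (i), $\prod(1+\alpha_i)\le r$ for all $\alpha\in B$. So an element of $B+B$ has at most $r^2$ representations, and $|B|^2\le r^2K|B|$.
\end{proof}

\subsection{Gaussian noise}
Let $X$ be a random vector in $\mathbb R^N$ with a density and a finite second moment. Let $X_m$ be the sum of $m$ independent copies of $X$. Let $G_\Sigma$ be an independent centred Gaussian vector with covariance $\Sigma>0$. Writing $h$ for differential entropy, put
\begin{gather*}
I_X(\Sigma)=I(X;X+G_\Sigma)=h(X+G_\Sigma)-h(G_\Sigma),\\
\Err_X(\Sigma)=\Cov\big(X-\EE[X\mid X+G_\Sigma]\big),\qquad
J_X(\Sigma)=\Sigma^{-1/2}\Err_X(\Sigma)\Sigma^{-1/2}.
\end{gather*}
We use the following standard facts; see \cite{pv} for the gradient formula and \cite{ct} for the entropy inequalities.
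\begin{enumerate}
\item[(a)] The gradient of $I_X$ is $-\frac12\Sigma^{-1}\Err_X(\Sigma)\Sigma^{-1}$. The matrix $\Err_X(\Sigma)$ is positive definite, increases with $\Sigma$, and is at most $\Cov X$. Also $I_X(\tau\Id)\to0$ as $\tau\to\infty$.
\item[(b)] The difference $I_{X_{m+1}}(\Sigma)-I_{X_m}(\Sigma)$ equals $I(X';X'+X_m+G_\Sigma)$ for a further copy $X'$. By data processing it decreases with $m$ and with $\Sigma$.
\item[(c)] $I_{X_2}(2\Sigma)\ge I_X(\Sigma)$, by the entropy power inequality.
\end{enumerate}
The use of Hermite expansions in estimates like the next one goes back to Brown \cite{brown}.

\begin{lem}\label{lem:hermite}
Let $\theta=1/7$, $m=49$ and $J=J_X(\Sigma)$. Then $J_{X_m}(\Sigma/\theta)\ge J(2\theta+J)^{-1}$.
\end{lem}

\begin{proof}
After a linear change of variables we may assume $\Sigma=\theta\Id$. Let $X^{(1)},\dots,X^{(m)}$ be the summands of $X_m$. Let $G,G_1',\dots,G_m'$ be standard Gaussian vectors, independent of each other and of the summands. Put
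$$G_i=\theta G+\sqrt{\theta(1-\theta)}\,G_i',\qquad e_i=G_i-\EE[G_i\mid X^{(i)}+G_i].$$
Then $G_i$ has covariance $\theta\Id$ and is independent of $G-G_i$. Hence $\EE[e_iG^{\mathsf T}]=\Cov e_i=\theta J$. Moreover $\EE[e_i\mid X_m+G]=0$, since $X_m+G$ is the sum of $X^{(i)}+G_i$ and a vector independent of $(X^{(i)},G_i)$.

Expand $\EE[e_i\mid G_i]$ in Hermite polynomials. There is no constant term, and the linear term is $JG_i$. The correlation of $G_i$ and $G$ is $\sqrt\theta$, so conditioning on $G$ multiplies the covariance of the term of degree $j$ by $\theta^j$. Therefore
$$\Cov\EE[e_i\mid G]\le\theta^2J^2+\theta^3J.$$
Given $G$, the $e_i$ are independent and identically distributed. Their average $\bar e$ thus satisfies
$$\Cov\bar e\le\theta J/m+\theta^2J^2+\theta^3J=\theta^2J(2\theta+J).$$
The vector $e=G-\EE[G\mid X_m+G]$ has covariance $J_{X_m}(\Id)$, and $\EE[\bar e\,e^{\mathsf T}]=\theta J$. For any $v$, put $v'=\theta^{-1}(2\theta+J)^{-1}v$. Expanding $\EE(v\cdot e-v'\cdot\bar e)^2\ge0$ gives the claim.
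\end{proof}

\begin{prop}\label{prop:gauss}
Suppose that $I_{X_2}(\tau\Id)\le I_X(\tau\Id)+\Delta$, with $\tau>0$ and $\Delta\ge1$. There is a subspace $H_0$ of dimension at most $28\Delta$ such that the orthogonal projection $P$ onto $H_0^\perp$ satisfies $I_{PX}(\tau\Id)\le49\Delta$.
\end{prop}

\begin{proof}
For $\Sigma\ge\tau\Id$, facts (a), (c) and (b) give in turn
$$\tfrac14\tr J_X(\Sigma)\le I_X(\Sigma)-I_X(2\Sigma)\le I_{X_2}(2\Sigma)-I_X(2\Sigma)\le\Delta.$$
So at most $28\Delta$ eigenvalues of $J_X(\Sigma)$ exceed $1/7$.

Let $\Phi(\Sigma)=I_{X_{49}}(7\Sigma)-2I_X(\Sigma)$. The set of $\Sigma\ge\tau\Id$ with $\Phi(\Sigma)\ge-1$ is closed and contains all large scalars. Choose $\Sigma$ in it with least trace, and let $H_0$ be the range of $\Sigma-\tau\Id$.

Suppose $\dim H_0>28\Delta$. Then there is a non-zero $v\in H_0$ such that $u=\Sigma^{-1/2}v$ lies in the span of the eigenvectors of $J=J_X(\Sigma)$ with eigenvalue at most $1/7$. For small $\epsilon>0$ we have $\Sigma-\epsilon vv^{\mathsf T}\ge\tau\Id$. By (a) and Lemma~\ref{lem:hermite}, the derivative of $\Phi$ in this direction is at least $\frac12(\frac73-2)u^{\mathsf T}Ju>0$. This contradicts the choice of $\Sigma$, so $\dim H_0\le28\Delta$.

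Finally, (b) gives $2I_X(\Sigma)-1\le I_{X_{49}}(7\Sigma)\le I_X(\Sigma)+48\Delta$. Since $P\Sigma P=\tau P$, we get $I_{PX}(\tau\Id)\le I_X(\Sigma)\le49\Delta$.
\end{proof}

For fixed $\tau$, put $Q_X=\frac12\int_\tau^\infty\Err_X(u\Id)\,u^{-2}du$. Use (a), and note that observing all coordinates can only improve the estimate of $PX$. For every orthogonal projection $P$ we obtain
\begin{equation}\label{eq:Q}
\tr Q_X=I_X(\tau\Id),\qquad \tr(PQ_X)\le I_{PX}(\tau\Id).
\end{equation}

\section{Structure of invariant spaces}\label{sec:inv}

Until the last step of this section, $k=\CC$ and $S$ is an invariant space of dimension $n$ with doubling at most $K$.

Let $G$ have density $\gamma(z)=\pi^{-D}e^{-|z|^2}$ on $V=\CC^D$, and give polynomials the norm of $L^2(\gamma)$. A random vector is {\em carried by $S$} if its density is a mixture of densities $|f|^2\gamma$ with $f\in S$ of norm one. Let $Y_S$ have density
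$$q_S=\frac1n\sum_i|f_i|^2\gamma,$$
where $(f_i)$ is any orthonormal basis of $S$. A vector carried by $S$ has density at most $nq_S$. By invariance, its orthogonal projection onto a complex subspace $H$ is carried by $S|_H$. We write $I^\sigma(Y)=I(Y;Y+\sigma G)$.

\begin{lem}\label{lem:husimi}
Let $\sigma>0$, and let $Y,Y'$ be independent and carried by $S$. With $s$ as in Lemma~\ref{lem:stair},
\begin{enumerate}
\item[\rm(i)] $I^\sigma(Y)\le\log n+2D/\sigma^2$, whatever the doubling of $S$;
\item[\rm(ii)] $I^\sigma(Y+Y')\le\log n+\kappa+4D/\sigma^2$;
\item[\rm(iii)] $I^\sigma(Y_S)\ge\log n-\kappa-2s\log(1+\sigma^4)-D/\sigma^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a=(1+\sigma^2)^{-1/2}$, $b=\sigma a$, $Y_1=aY+bG$ and $Y_2=bY-aG$. The joint density of $(Y_1,Y_2)$ is a mixture of the functions $|f(ay_1+by_2)|^2\gamma(y_1)\gamma(y_2)$. So, given $Y_2$, the vector $Y_1$ is carried by the fixed space $S'=\{f(a\,\cdot):f\in S\}$. Its conditional density is at most $nq_{S'}$, whence
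$$\log n\ge I(Y_1;Y_2)=h(Y_1)+h(Y_2)-h(Y)-h(G).$$
Now $h(Y_2)\ge h(Y)+2D\log b$, and $I^\sigma(Y)=h(Y_1)-h(G)-2D\log b$. Thus $I^\sigma(Y)\le\log n+2D\log(1+\sigma^{-2})$.

(ii) Conditioning on $Y-Y'$ shows that $(Y+Y')/\sqrt2$ is carried by $\{f(\cdot/\sqrt2):f\in S^2\}$. Apply (i) with $\sigma/\sqrt2$.

(iii) For $z\in V$, the density of $Y_S-z$ is $\frac1n\sum|g_i|^2\gamma$, where $(g_i)$ is any orthonormal basis of $\{f(y)e^{-y\cdot\bar z}:f\in S\}$. Choose this basis adapted to the order of vanishing at $0$. The orders are then the numbers $|\beta|$, for $\beta$ in the staircase $B$ of $S$ for a degree order.

Inserting the weight $e^{-|y|^2/\sigma^4}$ keeps monomials orthogonal. It multiplies $\|y^\alpha\|^2$ by $x^{|\alpha|+D}$, where $x=(1+\sigma^{-4})^{-1}$. By Lemma~\ref{lem:stair}(ii), for every $z$,
$$\EE\,e^{-|Y_S-z|^2/\sigma^4}\le\frac1n\sum_{\beta\in B}x^{|\beta|}\le\frac{K(1+\sigma^4)^{2s}}n.$$
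The Gibbs variational inequality says that $I(Y;W)\ge\EE\phi(Y,W)-\log\EE e^{\phi(Y,W')}$, where $W'$ is a copy of $W$ independent of $Y$. Apply it with $Y=Y_S$, $W=Y_S+\sigma G$ and $\phi(y,z)=-|y-z|^2/\sigma^4$.
\end{proof}

We first treat spaces in few variables.

\begin{prop}\label{prop:few}
There is an absolute constant $C_0\ge9$ such that, if $D=\lceil C_0\kappa\rceil$, then some subspace $U$ of dimension at least $D/2$ has $\rho(U)\le K^{O(1)}n^{1/8}$.
\end{prop}

\begin{proof}
Take $\sigma^2=C_0$. The sum of the error terms in Lemma~\ref{lem:husimi} is at most some $\Delta=O(\kappa\log C_0)$, $\Delta\ge1$. Fix $C_0$ so large that $448\Delta\le D/2$. We may assume $\log n\ge\Delta$, since otherwise $U=V$ works.

Let $S'$ be any invariant space on $V$ of dimension $n$ and doubling at most $K$. Form the real matrix $Q_{Y_{S'}}$ for the noise $\sigma G$. Let $Q(S')\ge0$ be the Hermitian matrix defined by $\tr_{\CC}(wQ(S'))=\tr_{\mathbb R}(wQ_{Y_{S'}})$ for all Hermitian $w$. The elements of $S'$ have degree less than $n$, so the spaces $S'$ form a closed subset of a Grassmannian. On it $Q$ is continuous, by dominated convergence. By \eqref{eq:Q} and Lemma~\ref{lem:husimi}, for every complex subspace $H$ with orthogonal projection $P_H$,
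\begin{equation}\label{eq:Qbounds}
|\tr Q(S')-\log n|\le\Delta,\qquad \tr(P_HQ(S'))\le\log\dim S'|_H+\Delta.
\end{equation}

Put $\lambda=\log n/(224\Delta)$. Let $V_+$ be the span of the eigenvectors of $Q=Q(S')$ with eigenvalue greater than $\lambda$. Apply Proposition~\ref{prop:gauss} to $Y_{S'}$, and let $H_1$ be the complex span of $H_0$. Then $\dim H_1\le28\Delta$ and $\tr(P_{H_1^\perp}Q)\le49\Delta$. The matrix $Q-P_{V_+}Q$ is bounded above both by $Q$ and by $\lambda\Id$. Its trace is therefore at most $49\Delta+28\Delta\lambda$, and so
\begin{equation}\label{eq:Vplus}
\tr(P_{V_+}Q)\ge\tfrac78\log n-50\Delta.
\end{equation}

Let $T>0$, and let $\mathcal W$ be the set of Hermitian matrices with $0\le w\le T\Id$. For $w\in\mathcal W$ put $S_w=\{f(e^{-w}z):f\in S\}$. By Brouwer's Theorem, the map sending $w$ to the point of $\mathcal W$ nearest to $w+Q(S_w)-\lambda\Id$ has a fixed point $w$. This $w$ maximises $\tr((Q(S_w)-\lambda\Id)w')$ over $w'\in\mathcal W$. Hence $w$ acts as $T$ on the space $V_+$ of $S_w$, and vanishes on the eigenvectors of $Q(S_w)$ with eigenvalue less than $\lambda$. In particular its rank is at most $2\log n/\lambda\le D/2$.

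Let $T\to\infty$ along a sequence for which an orthonormal eigenbasis of $w$ and the eigenvalues of $w/T$ converge. Use these eigenbases as coordinates, and pass to a subsequence along which $S_w$ has a limit $S_\infty$. Let $H$ be spanned by the coordinate directions where $w/T$ has a positive limit, and $U$ by the others. Then $\dim U\ge D/2$, and $V_+\subset H$ for large $T$. By \eqref{eq:Vplus}, continuity and \eqref{eq:Qbounds},
$$\dim S_\infty|_H\ge n^{7/8}e^{-51\Delta}.$$

Identify $U$ with a subspace of $V$ through the limiting basis. Choose a subspace $R\subset S$ of dimension $\rho(U)$ on which restriction to $U$ is injective. For $f\in R$ of norm one, the part of $f(e^{-w}z)$ involving only the coordinates of $U$ has norm at least $e^{-o(T)}$. The remaining part has norm at most $e^{-cT}$ for some $c>0$. Both bounds are uniform in $f$. So $S_\infty$ contains $\rho(U)$ independent polynomials in the coordinates of $U$ alone.

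Multiply these by elements of $S_\infty$ whose restrictions to $H$ are independent. The products are independent, as one sees from the terms of lowest degree in the coordinates of $U$. Therefore $\rho(U)\,n^{7/8}e^{-51\Delta}\le\dim S_\infty^2\le Kn$.
\end{proof}

\begin{prop}\label{prop:step}
In any number of variables, some subspace $U$ of codimension $O(\kappa^3)$ has $\rho(U)\le K^{O(1)}n^{1/2}$.
\end{prop}

\begin{proof}
Let $j=\lfloor6\log_2K\rfloor$ and $D=\lceil2C_0\kappa\rceil$. If $\dim V<D$, take $U=0$. Otherwise apply Proposition~\ref{prop:few}, with $K^2$ in place of $K$, to the restrictions of $S$. Every $D$-dimensional subspace then contains a $j$-dimensional one with $\rho\le r$, where $r=K^{O(1)}n^{1/8}$.

Counting dimensions of incident pairs, the $j$-dimensional subspaces with $\rho\le r$ form a closed set of codimension at most $jD$ in their Grassmannian. Their ordered bases form a variety of the same codimension in $V^j$. Take a smooth point $u$ of a largest component. The tangent space at $u$ has codimension at most $jD$, so it contains $U^j$ for a subspace $U$ of codimension at most $j^2D$.

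Given $v\in U^j$, take an analytic arc $u(\epsilon)$ in the variety with $u(0)=u$ and $u'(0)=v$. By \eqref{eq:submult}, the tuple $(u(\epsilon)-u)/\epsilon$ spans a space with $\rho\le r^2$. Hence so does its limit $v$. Lemma~\ref{lem:stair}(iii), applied to $S|_U$, gives $\rho(U)\le K^2r^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
First let $k=\CC$, and put $U_0=V$. As long as $\rho(U_i)$ exceeds a suitable fixed power of $K$, apply Proposition~\ref{prop:step} to $S|_{U_i}$, whose doubling is at most $K^2$. This gives $U_{i+1}\subset U_i$ of relative codimension $O(\kappa^3)$, with $\rho(U_{i+1})\le\rho(U_i)/2K$.

We bound the number of steps. Choose coordinates adapted to this flag, and a lexicographic order for which exactly $\rho(U_i)$ elements of the staircase $B$ are supported on $U_i$, for each $i$. Call {\em block $i$} the set of coordinates of $U_i$ that are not coordinates of $U_{i+1}$. Since $B$ is a down-set, its projection to block $i$ takes at least $\rho(U_i)/\rho(U_{i+1})\ge2K$ values. If $B_i$ is the set of elements of $B$ vanishing on block $i$, it follows that $2K|B_i|\le|B+B|\le K|B|$. So some element of $B$ is non-zero on at least half of the blocks. By Lemma~\ref{lem:stair}(i) there are $O(\kappa)$ steps. We end with a subspace of codimension $c=O(\kappa^4)$ on which $\rho\le r=K^{O(1)}$.

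For general $k$, we may assume that $k$ is finitely generated and embed it in $\CC$. The condition $\rho\le r$ is algebraic, so there is such a subspace over a finite Galois extension of $k$. We may assume $c\ge1$. Let $H_1,\dots,H_N$ be the annihilators of its conjugates. The function
$$\phi(P)=\frac1N\sum_i\dim(H_i\cap P)-\frac{\dim P}{2c}$$
on subspaces is supermodular. As in the construction of the Harder--Narasimhan filtration, it has a unique largest maximiser $P$, which is therefore defined over $k$. From $\phi(P)\ge0$ we get $\dim P\le2c^2$. From $\phi(P+H_1)\le\phi(P)$ we get an index $i$ with $H_i\cap(P+H_1)\subset P$, so that $H_i\cap H_1\subset P$. By \eqref{eq:submult}, $\rho(P^\perp)\le r^2$.
\end{proof}

{\em If $V$ is graded by real weights and $S$ is graded, then $U$ may be taken graded.} Indeed, choose a homomorphism from the group generated by the weights to $\mathbb Z$ that separates the distinct weights. It defines a one-parameter group preserving $S$, and we replace $U$ by its limit under this group.

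\section{Structure of optimal foliations}\label{sec:fol}

In this section and the next, $F$ has characteristic zero and $A$ has dimension $n$ and doubling at most $K$. We may assume $L=F(A)$.

A {\em foliation} is an $L$-subspace $\FF$ of $\Der_F(L)$ closed under brackets. Let $E$ be its field of constants. Algebraically independent elements have independent differentials, so
\begin{equation}\label{eq:trdeg}
\trdeg(E/F)\le\codim\FF.
\end{equation}
Let $e:A\to L$ be the inclusion. Let $M$ be the smallest $L$-subspace of $\operatorname{Hom}_F(A,L)$ that contains $e$ and is stable under composition with $\FF$. We have the Wronskian criterion
$$\dim_LM=\dim_E EA.$$
Indeed, elements of $M$ respect $E$-linear relations. Conversely, take a shortest relation $\sum f_i\,m(a_i)=0$ valid for all $m\in M$, with $f_i\in L$ and $f_1=1$. Applying $\FF$ to it shows that all the $f_i$ lie in $E$.

A {\em weighting} of $\FF$ is a function
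$$w\Big(\sum f_i\xi_i\Big)=\max\{w_i:f_i\ne0\},$$
where $\xi_1,\dots,\xi_D$ is a basis of $\FF$, said to be {\em adapted}, and the $w_i\ge1$ are real numbers. Let $V=\gr\FF$ be the associated graded $L$-space. Every homogeneous basis of $V$ lifts to an adapted basis. For $0\le\eta\le1/10$, the weighting is {\em $\eta$-admissible} if
$$w([\xi,\xi'])\le w(\xi)+w(\xi')-\eta\qquad\text{for all }\xi,\xi'\in\FF.$$
Since the weights are at least $1$, this just says that $w_k\le w_i+w_j-\eta$ whenever $\xi_k$ occurs in $[\xi_i,\xi_j]$.

Given an admissible weighting, let $M_u$ be spanned by the images of $e$ under products of elements of $\FF$ of total weight at most $u$. Reordering products shows that $M_u$ is spanned by the $\xi^\alpha e=\xi_1^{\alpha_1}\cdots\xi_D^{\alpha_D}e$ with $w\cdot\alpha\le u$. Each $\xi$ induces an {\em $L$-linear} operator of degree $w(\xi)$ on $\gr M=\bigoplus_uM_u/M_{<u}$. If $\eta>0$ these operators commute, and $\gr M=\Sym(V)/\mathfrak a$ for a graded ideal $\mathfrak a$. Let $S$ be the space of polynomials on $V$ killed by $\mathfrak a$. It is graded and invariant, and $\rho(U)$ is the dimension of the subalgebra of $\gr M$ generated by $U$.

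\begin{lem}\label{lem:gr}
If $\eta>0$, then $S$ has dimension $\dim_E EA$ and doubling at most $K^2$.
\end{lem}

\begin{proof}
The map $a\mapsto\sum_\alpha\xi^\alpha(a)z^\alpha/\alpha!$ is a ring homomorphism $L\to L[[z]]$. The $L$-span $\hat A$ of the image of $A$ has dimension $\dim M$. The forms of lowest weight of the elements of $\hat A$ span a space of the same dimension. They are orthogonal to $\mathfrak a$ for the pairing $P(\partial)f(0)$, so this space is $S$. The same construction applies to $A^2$, and lowest forms multiply. Hence $\dim S^2\le\dim_E EA^2$, and Lemma~\ref{lem:base} concludes.
\end{proof}

For $t\ge1$ define
$$Z(t)=\sum_u\dim(M_u/M_{<u})\,e^{-u/t}=\frac1t\int_0^\infty\dim(M_u)\,e^{-u/t}\,du.$$
Suppose $\eta>0$, and take a monomial order refining $w\cdot\alpha$. The staircase $B$ of $S$ is then the set of least exponents of $\hat A$. Equivalently, it indexes the basis of $M$ extracted greedily from the $\xi^\alpha e$. As $B$ is a down-set, its elements satisfy $|\alpha|<n$. Thus
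\begin{equation}\label{eq:greedy}
Z(t)=\sum_{\alpha\in B}e^{-w\cdot\alpha/t}=\max_{B'}\sum_{\alpha\in B'}e^{-w\cdot\alpha/t},
\end{equation}
where $B'$ runs over the subsets of $\{|\alpha|<n\}$ for which the $\xi^\alpha e$ are independent. Lemmas~\ref{lem:gr} and \ref{lem:stair}(ii) give
\begin{equation}\label{eq:apriori}
1\le Z(t)\le(2t)^{O(\kappa)},\qquad \dim M_u\le e^uZ(1)\le e^uK^{O(1)}.
\end{equation}

Fix parameters $T\ge4$ and $0<\lambda\le1$, to be chosen in Section~\ref{sec:main}. By \eqref{eq:apriori} there is $W=O(\lambda^{-1}\kappa\log^2T)$ such that $\int_1^T\log Z(t)\,dt/t\le\lambda W$ always holds. For $\eta>0$, an $\eta$-admissible pair $(\FF,w)$ is {\em optimal} if it minimises
$$\int_1^T\log Z(t)\,\frac{dt}t+\lambda\sum_i(w_i-1)+\frac\lambda{8W+1}\codim\FF.$$

\begin{prop}\label{prop:bounded}
Optimal pairs exist. They satisfy $\codim\FF\le W(8W+1)$, and all their weights are at most $5/2$.
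\end{prop}

\begin{proof}
Define the {\em type} of a basis $(\xi_i)$ of a foliation by three data: its size, the set of its non-zero structure coefficients, and the matroid of the $\xi^\alpha e$ with $|\alpha|<n$. There are finitely many types. The type determines the closed set of admissible weight vectors and, by \eqref{eq:greedy}, the function to be minimised. That function is continuous and proper, so a minimum exists.

Comparing with $\Der_F(L)$, with all weights equal to $1$, gives the bound on $\codim\FF$. It also gives $\sum(w_i-1)\le W$.

Suppose that $w_1>5/2$. Let $\theta$ be the coordinate form of $\xi_1$. The alternating form $\theta([\xi,\xi'])$ on $\ker\theta$ is $L$-bilinear. It vanishes on the span of the $\xi_i$ with $w_i\le5/4$, and this span has codimension at most $4W$. So its radical
$$\FF'=\{\xi\in\ker\theta:[\xi,\ker\theta]\subset\ker\theta\}$$
has codimension at most $8W+1$ in $\FF$. By the Jacobi identity $\FF'$ is a foliation; this is Cartan's characteristic system.

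Restrict $w$ to $\FF'$. The spaces $M_u$ can only shrink, so $Z$ does not increase. The weights of $\FF'$ form a submultiset of those of $\ker\theta$, so $\sum(w_i-1)$ drops by more than $3/2$. The last term of the functional grows by at most $\lambda$. This contradicts optimality.
\end{proof}

Since there are finitely many types, there is a sequence $\eta\to0$ along which optimal pairs can be chosen with a fixed foliation $\FF$ and a fixed adapted basis $(\xi_i)$. We may assume that their weight vectors converge to some $w^0$, which is $0$-admissible. Let $M^0_u$ be the filtration it defines.

Put $\nu=\lceil\kappa\rceil$. Choose $0<\delta\le1/10$ so that distinct numbers $w^0\cdot\alpha$ with $|\alpha|\le3\nu$ differ by more than $10\nu\delta$. From now on we fix a member $(\FF,w)$ of the sequence with $\eta\le\delta$ and $|w_i-w_i^0|\le\delta$ for all $i$. Note that $w_i=w_j$ implies $w_i^0=w_j^0$.

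The bracket induces an alternating $L$-bilinear map $\{\cdot,\cdot\}$ on $V$, sending $V_a\times V_b$ to $V_{a+b-\eta}$. Since $3-2\eta>5/2$, we have $\{\{V,V\},V\}=0$. We shall want to raise the weights outside a subspace on which $\rho$ is small. To preserve admissibility, that subspace must be closed under this bracket.

\begin{prop}\label{prop:subalg}
There is a graded subspace $U'\subset V$ of codimension at most $\kappa^{O(1)}$ such that $\{U',U'\}\subset U'$ and $\rho(U')\le K^{O(1)}$. These bounds do not depend on $T$ or $\lambda$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:inv}, applied over $L$, gives a graded subspace $U$ of codimension $c\le\kappa^{O(1)}$ with $\rho(U)\le K^{O(1)}$.

Let $N$ be the quotient of $\bigoplus_uM^0_u/M^0_{<u}$ by its part of degree greater than $3\nu$. Since $M^0_{3\nu}\subset M_{6\nu}$, \eqref{eq:apriori} gives $\dim N\le K^{O(1)}$. So we can choose $\ell=O(\nu)$ with
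\begin{equation}\label{eq:ell}
\binom\ell\nu>(\dim N)^2.
\end{equation}

Start with $U_1=V'=V$. Suppose there is a homogeneous linear form $\theta$, vanishing on $U$ but not on $U_1$, such that $\theta(\{\cdot,\cdot\})$ has rank at most $4\ell c^2$ on $V'$. Then replace $U_1$ by $U_1\cap\ker\theta$, and $V'$ by the radical of this form on $V'$. The process stops after at most $c$ steps. At the end $U_1$ and $V'$ are graded, and
$$U\subset U_1,\qquad\{V,V\}\subset V',\qquad\{V',V'\}\subset U_1.$$
Hence $U'=U_1\cap V'$ is closed under the bracket. Its codimension is at most $c+4\ell c^3$. It remains to bound $\rho(U_1)$, and we may assume $U_1\ne U$.

Let $R_0\subset\gr M$ be the algebra generated by $U$. Let $R_j$ be the $R_0$-module generated by the products of at most $j$ elements of $U_1$. If $R_\nu=R_{\nu-1}$, then this is the whole algebra generated by $U_1$, and
$$\rho(U_1)\le\rho(U)\dim M_{3\nu}\le K^{O(1)}.$$
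So we assume $R_\nu\ne R_{\nu-1}$ and derive a contradiction.

We first choose $\ell$ groups of pairs $(X_i,Y_i)$ of homogeneous elements of $V'$, such that
\begin{itemize}
\item $\{Y_j,X_i\}\in U$ whenever $i\ne j$,
\item within each group, the elements $\zeta_i=\{Y_i,X_i\}$ form a basis of $U_1/U$.
\end{itemize}
This is done one pair at a time. The vectors of $V'$ whose brackets with all earlier vectors lie in $U$ form a graded subspace $V''$, of codimension at most $2\ell c^2$ in $V'$. Take a homogeneous form $\theta$ vanishing on $U$ and on the $\zeta_i$ of the current unfinished group, but not on $U_1$. The rank of $\theta(\{\cdot,\cdot\})$ on $V'$ exceeds $4\ell c^2$. So it is non-zero on some homogeneous pair in $V''$, which we take as the next pair.

Multiplication induces a non-zero multilinear map $(U_1/U)^\nu\to R_\nu/R_{\nu-1}$. Hence, for any $\nu$ of the groups, we can pick a set $I$ with one index from each such that
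\begin{equation}\label{eq:zeta}
\prod_{i\in I}\zeta_i\notin R_{\nu-1}.
\end{equation}
This gives $\binom\ell\nu$ distinct sets $I$.

Lift each $X_i$ and $Y_i$ to a combination $x_i$ or $y_i$ of basis vectors of the same $w$-weight. These derivations induce homogeneous $L$-linear operators on $N$. Let $x_I$ be the product of the $x_i$, $i\in I$, in increasing order. Write $w(x_I)$ and $w^0(x_I)$ for the sums of their weights. By \eqref{eq:ell} there is a non-trivial relation $\sum c_Ix_I=0$ on $N$, with $c_I\in L$. We may assume that all its terms have the same $w^0(x_I)$. Choose $J$ with $c_J\ne0$ and $w(x_J)$ maximal.

Double commutators of these operators vanish. Indeed they have degree at least $3$, and they are induced by derivations of $w^0$-weight at most $5/2$. Take the commutator of the relation with each $y_j$, $j\in J$, in turn, and apply the result to $e$. We find that
$$m=\sum_Ic_I\sum_{\pi:J\to I\text{ bijective}}\ \prod_{j\in J}[y_j,x_{\pi(j)}]\;e$$
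has zero class in $N$ in degree $u_0=w^0(x_J)+w^0(y_J)$. Since $\zeta_j\ne0$, we have $w(x_j)+w(y_j)\le5/2+\eta$ for each $j$. So $u_0\le3\nu$, and therefore $m\in M^0_{<u_0}$.

Put $u=w(x_J)+w(y_J)-\nu\eta$, so that $u\ge u_0-3\nu\delta$. If $w^0\cdot\alpha<u_0$, then $w\cdot\alpha<u_0-7\nu\delta$ by the choice of $\delta$. Hence $m\in M_{<u}$.

On the other hand, every term of $m$ lies in $M_u$. Passing to $M_u/M_{<u}$ gives
$$\sum_{I:\,w(x_I)=w(x_J)}c_I\sum_\pi\prod_{j\in J}\{Y_j,X_{\pi(j)}\}=0\qquad\text{in }\gr M.$$
All the factors lie in $U_1$. Unless $I=J$ and $\pi$ is the identity, one factor lies in $U$, and the product lies in $R_{\nu-1}$. So $\prod_{j\in J}\zeta_j\in R_{\nu-1}$, contradicting \eqref{eq:zeta}.
\end{proof}

We now change to an adapted basis whose classes in $V$ include a basis of $U'$. Let $\HH$ be the set of the remaining indices. Write $\alpha=\alpha'+\alpha''$, with $\alpha''$ supported on $\HH$ and $\alpha'$ supported off $\HH$. Order the exponents by $w\cdot\alpha$, then by $|\alpha''|$, then lexicographically, and let $B$ be the staircase. Let $\EE_t$ denote expectation for the probability on $B$ proportional to $e^{-w\cdot\alpha/t}$.

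\begin{prop}\label{prop:var}
We have
$$\int_1^T\EE_t|\alpha''|\,\frac{dt}{t^2}\le\lambda|\HH|,\qquad\text{and}\qquad\EE_t|\alpha'|=O\Big(\frac{\kappa t}{\log t}\Big)\quad\text{for }t\ge2.$$
\end{prop}

\begin{proof}
Add a small $\epsilon>0$ to the weights indexed by $\HH$. The result is still $\eta$-admissible. Indeed, suppose that $\xi_k$ occurs in $[\xi_i,\xi_j]$, with $w_k=w_i+w_j-\eta$ and $k\in\HH$. Then $i$ or $j$ lies in $\HH$, because $U'$ is closed under the bracket.

For small $\epsilon$, our order also refines the new weights on $\{|\alpha|<n\}$. So \eqref{eq:greedy} holds for them with the same $B$. The derivative of $\log Z(t)$ at $\epsilon=0$ is therefore $-\EE_t|\alpha''|/t$, and optimality gives the first bound.

For the second, note that $\alpha'\in B$, so $\prod(1+\alpha_i')\le\rho(U')\le K^{O(1)}$. The coordinates of $\alpha'$ that are at most $\sqrt t$ thus contribute $O(\kappa\sqrt t)$, and only $O(\kappa/\log t)$ coordinates exceed $\sqrt t$. Condition on $\alpha_i>\sqrt t$ and on all the other coordinates. Since $B$ is a down-set, $\alpha_i-\lfloor\sqrt t\rfloor-1$ is then a truncated geometric variable of ratio at most $e^{-1/t}$. So the conditional mean of $\alpha_i$ is at most $3t$. Summing over $i$ gives the bound.
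\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $h=\kappa^{O(1)}$, $h\ge1$, be the bound on $|\HH|=\codim U'$ from Proposition~\ref{prop:subalg}. Put
$$t_0=\min(K,d^{1/4}),\qquad y=\log\Big(2+\frac\kappa{\log t_0}\Big),\qquad T=K^{C_1y},\qquad\lambda=\frac1{4t_0h},$$
where $C_1$ is a large absolute constant. We take $C$ large enough that $t_0\ge2$. Note that $y\ge1$ and $y=O(\log(2+\kappa/\log d))$.

Let $(\FF,w)$ be the optimal pair of Section~\ref{sec:fol}, and let $E$ be its field of constants. We have $W\le t_0\kappa^{O(1)}$. By \eqref{eq:trdeg} and Proposition~\ref{prop:bounded},
$$\trdeg(E/F)\le t_0^2\kappa^{O(1)}\le d,$$
provided $C$ is large in terms of $C_1$. It remains to bound $r=\dim_E EA=|B|$.

By Proposition~\ref{prop:var}, some $t_1\in[t_0,2t_0]$ satisfies $\EE_{t_1}|\alpha''|\le2t_0\lambda h=1/2$. At $t_1$ we thus have $\alpha''=0$ with probability at least $1/2$. At most $\rho(U')$ elements of $B$ have $\alpha''=0$, so
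$$Z(t_1)\le2\rho(U')\le K^{O(1)}.$$
Since the weights are at most $5/2$,
$$\frac d{dt}\log Z(t)=\frac{\EE_t(w\cdot\alpha)}{t^2}\le\frac52\cdot\frac{\EE_t|\alpha'|+\EE_t|\alpha''|}{t^2}.$$
Integrate from $t_1$ to $T$, using both bounds of Proposition~\ref{prop:var}:
\begin{equation}\label{eq:final}
\log Z(T)\le O(\kappa)\Big(1+\int_{t_0}^T\frac{dt}{t\log t}\Big)\le O(\kappa)(\log C_1+y).
\end{equation}
The implied constants here do not depend on $C_1$. So $Z(T)\le\sqrt T$ when $C_1$ is large.

On the other hand, $B$ contains a down-set with $\min(r,\lfloor T\rfloor)$ elements, all of which satisfy $|\alpha|<T$. Hence $Z(T)\ge e^{-5/2}\min(r,\lfloor T\rfloor)$. It follows that $r<T=K^{C_1y}$, which proves Theorem~\ref{thm:main}. \qed

\medskip
The integral in \eqref{eq:final} is the only source of the factor $\log\log K$.

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Let $b$ be large in terms of $p$. Put
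$$L'=\mathbb F_p(x_1,\dots,x_b,y_1,\dots,y_b),\qquad F=(L')^p,\qquad H=F(x_1,\dots,x_b),$$
so that $[H:F]=p^b$. Consider the derivation $\xi=\sum y_i\,\partial/\partial x_i$. Its $p$-th power is a derivation killing all the variables, so $\xi^p=0$. Define
$$L=\ker\xi,\qquad A=\xi^{p-1}(H)\subset L,\qquad K=2\binom{b+2p-3}{2p-2}.$$

For $f\in H$ we have
$$\xi^{p-1}f=\sum_{|\alpha|=p-1}\frac{(p-1)!}{\alpha!}\,y^\alpha\,\partial_x^\alpha f.$$
The monomials $y^\alpha$ here are independent over $H$. So the kernel of $\xi^{p-1}$ on $H$ is spanned over $F$ by the monomials in $x$ of degree at most $p-2$. Hence $p^b/2\le\dim A\le p^b$. Since $K=O_p(b^{2p-2})$, this gives the stated lower bound on $\dim A$.

The formula also shows that $A^2$ lies in the $H$-span of the $y^\alpha$ with $|\alpha|=2p-2$, and that $AH$ lies in the $H$-span of those with $|\alpha|=p-1$. Therefore
$$\dim A^2\le K\dim A,\qquad\dim AH\le K\dim A.$$

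Let $F\subset E\subset L$ be a field and $r=\dim_E EA$. Lemma~\ref{lem:petridis}, applied in $L'$ with $B=H$ and $C=E$, gives
\begin{equation}\label{eq:EH}
[EH:F]\le K\dim AE=Kr[E:F].
\end{equation}

We show that $E$ and $H$ cannot be close. For any field $E'$ between $F$ and $L'$, the $L'$-space $\Der_{E'}(L')$ has dimension $\log_p[L':E']$. Write $[EH:H]=p^j$. Then
$$\Der_{EH}(L')=\Der_E(L')\cap\Der_H(L')$$
has dimension $b-j$, and its elements have the form $\zeta=\sum c_i\,\partial/\partial y_i$. Since $\xi$ kills $E$, so does $[\zeta,\xi]$. Moreover $[\zeta,\xi](x_i)=c_i$. Thus the image of $\Der_E(L')$ modulo $\Der_H(L')$ has dimension at least $b-j$. This means that $[EH:E]\ge p^{b-j}$. With \eqref{eq:EH} we obtain
$$p^b\le[EH:E]\,[EH:H]=\frac{[EH:F]^2}{p^b\,[E:F]}\le\frac{K^2r^2[E:F]}{p^b}.$$
As $\dim A\le p^b$, this proves Theorem~\ref{thm:counter}. \qed

\end{document}
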